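\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qand}{\quad\mbox{and}\quad}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\type}{type}

\begin{document}
\title{Stanley depth of monomial ideals and their quotients}
\author{Claude}
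\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C15, 13F55; Secondary 05E40, 05E45}
\keywords{Stanley depth, monomial ideal, Herzog's conjecture, simplicial complex, perfect matching}

\begin{abstract}
How is the Stanley depth of a monomial ideal $I\subset S$ related to that of $S/I$? Herzog conjectured that $\sdepth(I)\geq\sdepth(S/I)$, and Rauf asked whether the inequality is always strict. We disprove the conjecture by showing that every pair $(s,t)$ with $s\geq4$ and $t\geq 0$ occurs as $(\sdepth(I),\sdepth(S/I))$. We also construct square-free ideals in $n$ variables for which $\sdepth(I)$ has the least possible order, $\sqrt n$, while $\sdepth(S/I)$ grows linearly in $n$. Both families come from a simplicial complex on six vertices whose faces have a perfect matching and whose nonfaces do not. Finally, we show that the conjecture fails by an arbitrarily large amount even for products of monomial prime ideals.
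\end{abstract}

\maketitle

\section{Introduction}

This paper uses matchings on small simplicial complexes to study Stanley decompositions of monomial ideals. Let $\KK$ be a field and let $I$ be a nonzero proper monomial ideal of $S=\KK[x_1,\ldots,x_n]$. The exponent vectors of the monomials in $I$ can be partitioned into finitely many translated coordinate orthants, and so can those of the monomials outside $I$. The Stanley depths $\sdepth(I)$ and $\sdepth(S/I)$ record how large the least dimension of an orthant can be made. Stanley~\cite{St} conjectured that Stanley depth is bounded below by depth, and Duval, Goeckner, Klivans and Martin~\cite{DGKM} found a quotient $S/I$ for which it is not.

Ordinary depth satisfies $\depth(I)=\depth(S/I)+1$, and one may ask whether the two Stanley depths are tied together in a similar way. Rauf~\cite{R} asked whether
\begin{equation}\label{eq:rauf}
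\sdepth(I)\geq\sdepth(S/I)+1
\end{equation}
always holds (see also \cite[Conjecture~1.2]{C2}), and Herzog \cite[Conjecture~64]{H} conjectured the weaker inequality
\begin{equation}\label{eq:herzog}
\sdepth(I)\geq\sdepth(S/I).
\end{equation}
Keller and Young~\cite{KY} proved \eqref{eq:rauf} for square-free ideals in at most seven variables, partly by computer. The left side can be much larger than the right: for the maximal ideal the two Stanley depths are $\lceil n/2\rceil$ and $0$~\cite{BHKTY}. The analogue of \eqref{eq:herzog} for Hilbert depth fails for edge ideals of large stars~\cite{BCC}. This does not decide \eqref{eq:herzog}, since Hilbert depth bounds Stanley depth only from above.

We show that \eqref{eq:herzog} is false, and that it remains false when its right side is replaced by any unbounded function of $\sdepth(S/I)$.

\begin{maintheorem}[Theorems~\ref{t:main}, \ref{t:squarefree} and \ref{t:primes}]
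The following hold over every field.
\begin{itemize}
\item[\rm(a)] For all integers $s\geq4$ and $t\geq0$ there is a monomial ideal $I$, generated in a single degree, with
\[\sdepth(I)=s\qand\sdepth(S/I)=t.\]
\item[\rm(b)] For every $k\geq2$ there is a square-free monomial ideal $I$ in $n=6k^2$ variables with
\[\sdepth(I)<21\sqrt n\qand\sdepth(S/I)>n/6.\]
\item[\rm(c)] The difference $\sdepth(S/I)-\sdepth(I)$ is unbounded above on products of monomial prime ideals.
\end{itemize}
\end{maintheorem}

Both orders of growth in (b) are best possible. Stanley depth is at most $n$, and Fl{\o}ystad and Herzog~\cite{FH} proved that the Stanley depth of a square-free ideal is at least a constant multiple of $\sqrt n$.

Our approach has a parallel in the work of Faridi, Farrokhi D.~G., Ghorbani and Yazdan Pour~\cite{FFGY} on cellular resolutions. They sort the faces of the Taylor complex of an Artinian reduction by their labels, and identify each class with a simplicial complex whose size is bounded independently of the number of variables \cite[Lemma~4.2 and Proposition~4.3]{FFGY}. Explicit matchings on small complexes then control ideals in arbitrarily many variables. We work with the monomials of $S$, which we sort into classes indexed by the subsets of a six-element set. Resolutions require acyclic matchings. Stanley decompositions do not, and this freedom allows $I$ and $S/I$ to behave differently.

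Section~\ref{s:prelim} collects the facts about Stanley decompositions that we need. Section~\ref{s:matchings} presents the six-vertex complex and states the main question. In Section~\ref{s:main} we turn matchings, and obstructions to matchings, into bounds on Stanley depth (Propositions~\ref{p:lower} and~\ref{p:upper}), and we prove~(a). These two propositions apply to complexes on any number of vertices. Section~\ref{s:squarefree} proves~(b). In Section~\ref{s:products} we prove~(c), give a counterexample to \eqref{eq:rauf} in seven variables, and list the pairs $(s,t)$ that remain undecided.

\section{Preliminaries}\label{s:prelim}

\subsection{Simplicial complexes and intervals}
A {\bf simplicial complex} $\Delta$ on $[r]=\{1,\ldots,r\}$ is a nonempty family of subsets of $[r]$ that is closed under taking subsets. Its members are {\bf faces}, and the members of $\Delta^c=2^{[r]}\setminus\Delta$ are {\bf nonfaces}. For $F\subseteq G$, the {\bf interval} $[F,G]$ consists of the sets $T$ with $F\subseteq T\subseteq G$. We write $135$ for $\{1,3,5\}$, and so on.

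\subsection{Stanley decompositions}
For a set $Z$ of variables, let $\Mon(Z)$ be the set of monomials in these variables, including $1$. A {\bf Stanley space} is a set $v\Mon(Z)$, where $v$ is a monomial. We call $v$ its {\bf base}, the elements of $Z$ its {\bf free variables}, and $|Z|$ its {\bf dimension}. A {\bf Stanley decomposition} of a set $M$ of monomials is a partition of $M$ into finitely many Stanley spaces. If one exists, the {\bf Stanley depth} $\sdepth(M)$ is the largest $d$ such that $M$ has a Stanley decomposition into spaces of dimension at least $d$. We put $\sdepth(\varnothing)=\infty$. For monomial ideals $J\subseteq I$, the Stanley depth of $I/J$ is that of the set of monomials in $I\setminus J$. The field plays no role in these definitions.

We use three immediate observations throughout.
\begin{itemize}
\item The Stanley depth of a finite disjoint union is at least the minimum of the Stanley depths of its parts.
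\item If $M$ and $M'$ involve disjoint sets of variables, then the set $MM'$ of products satisfies $\sdepth(MM')\geq\sdepth(M)+\sdepth(M')$.
\item In a Stanley decomposition of an ideal, each minimal generator is the base of the space containing it.
\end{itemize}

The next lemma is known (see \cite{C1,BKU}), and we include its short proof.

\begin{lemma}\label{l:socle}
Let $J\subseteq I$ be monomial ideals of $S$, where $n\geq1$, and let $M$ be the set of monomials in $I\setminus J$. Then $M$ has a Stanley decomposition. If no $u\in M$ satisfies $x_iu\in J$ for all $i$, then $\sdepth(M)\geq1$. In particular, every nonzero monomial ideal has Stanley depth at least $1$.
\end{lemma}

\begin{proof}
Let $g$ bound all exponents in the generators of $I$ and $J$. Let $\bar u$ be obtained from $u$ by lowering to $g$ every exponent that exceeds $g$. The map $u\mapsto\bar u$ has finitely many fibers, each fiber is a Stanley space, and $M$ is a union of fibers. This proves the first claim.

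Under the additional hypothesis, each $u\in M$ has infinitely many multiples in $M$, so there is an $i$ with $ux_i^a\notin J$ for all $a$. Let $M_i$ consist of those $u\in M$ for which $i$ is the least such index. Then $x_iM_i\subseteq M_i$, and membership of $u$ in $M_i$ depends only on $\bar u$. Hence $M_i$ is the disjoint union of the spaces
\[v\Mon\bigl(\{x_i\}\cup\{x_l\colon x_l^g\mid v\}\bigr),\]
where $v$ runs over the elements of $M_i\setminus x_iM_i$ with $v=\bar v$.
\end{proof}

We also use two published results.

\begin{theorem}\label{t:known}
\leavevmode
\begin{itemize}
\item[\rm(i)] {\rm(Herzog--Vladoiu--Zheng \cite[Lemma~3.6]{HVZ})} Adjoining a new variable to $S$ increases both $\sdepth(I)$ and $\sdepth(S/I)$ by exactly one.
\item[\rm(ii)] {\rm(Bir\'o--Howard--Keller--Trotter--Young \cite{BHKTY})} The ideal $(x_1,\ldots,x_n)$ of $S$ has Stanley depth $\lceil n/2\rceil$.
\end{itemize}
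\end{theorem}

\begin{example}\label{ex:small}
In $\KK[a,b,c]$, the ideal $(a,b^2,c)$ is the disjoint union of
\[a\Mon(a,b),\ \ b^2\Mon(b,c),\ \ c\Mon(a,c),\ \ bc\Mon(a,c),\ \ ab^2c\Mon(a,b,c),\]
so its Stanley depth is at least $2$.

In contrast, every Stanley decomposition of $(a,b^2,bc,c^2)$ has a space of dimension at most $1$ whose base has degree at most $2$. Suppose otherwise. The space with base $a$ then has dimension $e\in\{2,3\}$, and it contains $e$ quadratic and $\binom{e+1}{2}$ cubic monomials. Each of the other $6-e$ quadratic monomials is the base of a space containing at least two cubic monomials. This accounts for at least $11$ cubic monomials, but there are only $10$.
\end{example}

\section{Perfect matchings on faces and nonfaces}\label{s:matchings}

Let $G_r$ be the hypercube graph on $2^{[r]}$, in which two sets are adjacent if they differ by one element. A complex $\Delta$ on $[r]$ determines two induced subgraphs, $G_r[\Delta]$ and $G_r[\Delta^c]$. Either of them has a perfect matching exactly when its vertex set can be partitioned into intervals $[F,G]$ with $F\neq G$. The following is a special kind of violation of Hall's condition.

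\begin{definition}\label{d:crowded}
A family $\N$ of minimal nonfaces of $\Delta$, all of the same size, is {\bf crowded} if
\[\nabla\N=\{F\cup\{l\}\colon F\in\N,\ l\in[r]\setminus F\}\]
has fewer members than $\N$.
\end{definition}

All neighbors of $\N$ in $G_r[\Delta^c]$ lie in $\nabla\N$, so a crowded family rules out a perfect matching of the nonfaces. The faces may have one all the same. This asymmetry was observed by Monet~\cite{Mo} for a monotone Boolean function of six variables, and the obstruction by two five-element sets in the next example is taken from there.

\begin{example}\label{ex:gamma}
Let $\Gamma$ be the complex on $[6]$ with minimal nonfaces
\[1356,\quad1456,\quad2356,\quad2456,\quad3456,\quad12345,\quad12346.\]
The first five form a crowded family $\N$, since
\[\nabla\N=\{12356,\ 12456,\ 13456,\ 23456\}.\]
The last two form another crowded family.

The faces of $\Gamma$ are the $16$ subsets of $1234$, the $30$ sets $T\cup\{5\}$ and $T\cup\{6\}$ with $T\subsetneq1234$, and the six sets $56,156,256,356,456,1256$. These $52$ faces are partitioned by the intervals
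\begin{equation}\label{eq:partition}
\begin{array}{lll}
{[\varnothing,1234]},&[5,1245],&[6,1236],\\
{[56,1256]},&[35,356],&[46,456],\\
{[135,1235]},&[235,2345],&[345,1345],\\
{[146,1246]},&[246,2346],&[346,1346].
\end{array}
\end{equation}
Thus $G_6[\Gamma]$ has a perfect matching and $G_6[\Gamma^c]$ does not.
\end{example}

\subsection{The Main Question}
Inequalities \eqref{eq:rauf} and \eqref{eq:herzog} are proposed restrictions on the answer to the following question.

\begin{question}\label{q:main}
For which pairs $(s,t)$ is there a nonzero proper monomial ideal $I$, in some polynomial ring $S$, with $\sdepth(I)=s$ and $\sdepth(S/I)=t$?
\end{question}

We call such pairs {\bf realizable}. Lemma~\ref{l:socle} forces $s\geq1$, and it yields one further restriction.

\begin{lemma}\label{l:easy}
Every pair $(s,t)$ with $s>t\geq0$ is realized by an ideal generated by variables. No pair $(1,t)$ with $t\geq1$ is realizable.
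\end{lemma}

\begin{proof}
By Theorem~\ref{t:known}, an ideal generated by $2(s-t)$ variables, in a ring with $t$ further variables, realizes $(s,t)$.

Now suppose $\sdepth(S/I)\geq1$. Then no monomial $w\notin I$ has $x_iw\in I$ for all $i$, and $n\geq2$ because $I\neq0$. Let $I_a\subseteq\KK[x_1,\ldots,x_{n-1}]$ be the ideal spanned by the monomials $u$ with $ux_n^a\in I$, and put $I_{-1}=0$. Let $M_a$ be the set of monomials in $I_a\setminus I_{a-1}$. Only finitely many $M_a$ are nonempty, and the sets $M_a\,x_n^a\Mon(x_n)$ partition the monomials of $I$.

If $u\in M_a$ satisfied $x_iu\in I_{a-1}$ for all $i<n$, then $a\geq1$, and $w=ux_n^{a-1}$ would be a monomial of the kind just excluded. So $\sdepth(M_a)\geq1$ by Lemma~\ref{l:socle}, and $\sdepth(I)\geq2$.
\end{proof}

\section{Monomial ideals of Stanley depth $4$}\label{s:main}

The ideals in this section and the next are obtained by substituting ideals for the variables of a Stanley--Reisner ideal. Such substitutions have been studied as expansions~\cite{BH} and as generalized mixed product ideals~\cite{HMY}.

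\begin{setup}\label{n:setup}
Let $\Delta\neq2^{[r]}$ be a simplicial complex on $[r]$.
\begin{itemize}
\item The variables of $S$ are partitioned into blocks $X_1,\ldots,X_r$ of sizes $c_1,\ldots,c_r\geq1$. We put $X_F=\bigcup_{j\in F}X_j$, and $\mm_j$ is the ideal generated by $X_j$.
\item For each $j$, $P_j$ is a nonzero proper monomial ideal of $\KK[X_j]$.
\item A monomial $u$ is written as $u_1\cdots u_r$ with $u_j\in\Mon(X_j)$, and its {\bf type} is $\type(u)=\{j\colon u_j\in P_j\}$.
\item $I=\sum_{F\in\Delta^c}\prod_{j\in F}P_jS$. Thus $u\in I$ if and only if $\type(u)\in\Delta^c$.
\item When a Stanley decomposition of $I$ is given, $Z(u)$ denotes the set of free variables of the space containing $u$.
\end{itemize}
\end{setup}

\begin{proposition}[{\bf Lifting interval partitions}]\label{p:lower}
In Setup~\ref{n:setup}, if $\Delta$ is the disjoint union of intervals $[F_i,G_i]$, then
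\[\sdepth(S/I)\geq\min_i\Bigl(|F_i|+\sum_{j\in G_i\setminus F_i}c_j\Bigr).\]
The same bound holds for $\sdepth(I)$ if the intervals partition $\Delta^c$.
\end{proposition}

\begin{proof}
The monomials whose type lies in $[F,G]$ form a product $M_1\cdots M_r$. Here $M_j$ is the set of monomials of $P_j$ if $j\in F$, it is $\Mon(X_j)$ if $j\in G\setminus F$, and it is $\Mon(X_j)\setminus P_j$ if $j\notin G$. By Lemma~\ref{l:socle}, these factors have Stanley depth at least $1$, $c_j$ and $0$, respectively. Now take the union over the intervals.
\end{proof}

The upper bounds rest on the following observation.

\begin{lemma}\label{l:rigid}
In Setup~\ref{n:setup}, fix a Stanley decomposition of $I$ and a minimal nonface $F$ of $\Delta$. Let $E_F$ be the set of monomials $u$ of type $F$ such that $u_j$ is a minimal generator of $P_j$ for every $j\in F$.
\begin{itemize}
\item[\rm(i)] If $u\in E_F$ lies in a space with base $v$, then $\type(v)=F$ and $v_j=u_j$ for all $j\in F$.
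\item[\rm(ii)] The map $(u,w)\mapsto uw$ is injective on the pairs with $u\in E_F$ and $w\in\Mon(Z(u)\cap X_F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $v\in I$ and $v\mid u$, the type of $v$ is a nonface contained in $F$, so it equals $F$. For $j\in F$, the monomial $v_j\in P_j$ divides the minimal generator $u_j$, and hence equals it. This proves~(i).

If $uw=u'w'$, then the spaces containing $u$ and $u'$ meet, so they coincide. By (i), $u_j=u'_j$ for $j\in F$. For $j\notin F$ we have $u_j=(uw)_j=(u'w')_j=u'_j$. Therefore $u=u'$ and $w=w'$.
\end{proof}

Counting multiples of generators shows that high powers of a maximal ideal have Stanley depth $1$~\cite{C1}. We combine a count of this kind with the failure of Hall's condition.

\begin{proposition}[{\bf Lifting crowded families}]\label{p:upper}
In Setup~\ref{n:setup}, suppose that $\Delta$ has a crowded family $\N$ consisting of $\nu$ sets of size $s$. Let $P_j=\mm_j^{k_j}$, where $k_j\geq(5s+2)\nu c_j$ for all $j$. Then $\sdepth(I)\leq s$.
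\end{proposition}

\begin{proof}
Put $m=(5s+2)\nu$. Let $h_j(a)=\binom{a+c_j-1}{c_j-1}$ be the number of monomials of degree $a$ in $X_j$. For $a\geq k_j$ we have
\begin{equation}\label{eq:ratio}
1\leq\frac{h_j(a)}{h_j(a-1)}=1+\frac{c_j-1}{a}\leq1+\frac1m.
\end{equation}
For $T\subseteq[r]$, let $L_T$ be the set of monomials $u$ with $\deg u_j=k_j$ for $j\in T$ and $\deg u_j=k_j-1$ for $j\notin T$. With $H=|L_\varnothing|$, inequality \eqref{eq:ratio} gives
\begin{equation}\label{eq:size}
H\leq|L_T|\leq(1+1/m)^{|T|}H.
\end{equation}
Note that $L_F\subseteq E_F$ for $F\in\N$.

Suppose that $I$ has a Stanley decomposition in which every space has dimension at least $s+1$. For $F\in\N$ and $j\in F$, let
\[B_{F,j}=\{u\in L_F\colon|Z(u)\cap X_j|\geq2\}.\]
For each $u\in B_{F,j}$ there are at least $m+1$ monomials $w$ of degree $m$ in $Z(u)\cap X_j$. The products $uw$ are all distinct by Lemma~\ref{l:rigid}(ii). They have degree $k_j+m$ in $X_j$, and the same degrees as $u$ in the other blocks. Hence \eqref{eq:ratio} gives
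\[(m+1)|B_{F,j}|\leq\frac{h_j(k_j+m)}{h_j(k_j)}|L_F|\leq(1+1/m)^m|L_F|<3|L_F|.\]
So the set $L'_F=L_F\setminus\bigcup_{j\in F}B_{F,j}$ has at least $(1-3s/m)H$ elements.

If $u\in L'_F$, then $|Z(u)\cap X_F|\leq s$, so $Z(u)$ contains a variable outside $X_F$. Let $x(u)$ be the first such variable in a fixed order. By Lemma~\ref{l:rigid}(i), $F$ is the type of the base of the space containing $u$. Thus $x(u)$ depends only on this space. The map
\[\bigsqcup_{F\in\N}L'_F\longrightarrow\bigsqcup_{G\in\nabla\N}L_G,\qquad u\longmapsto u\,x(u),\]
keeps each monomial in its space, and within one space it is multiplication by a fixed variable. It is therefore injective. By \eqref{eq:size},
\[\nu\Bigl(1-\frac{3s}{m}\Bigr)\leq(\nu-1)\Bigl(1+\frac1m\Bigr)^{s+1}\leq(\nu-1)\Bigl(1+\frac{2(s+1)}{m}\Bigr),\]
where the last step uses $e^x\leq1+2x$ for $0\leq x\leq1$. Rearranging gives
\[m\leq3s\nu+2(s+1)(\nu-1)<(5s+2)\nu=m,\]
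a contradiction.
\end{proof}

We now apply both propositions to the complex of Example~\ref{ex:gamma}. For $\Delta=\Gamma$, the ideal of Setup~\ref{n:setup} is
\begin{equation}\label{eq:ideal}
I=\bigl((P_1+P_2)(P_3+P_4)+P_3P_4\bigr)P_5P_6+P_1P_2P_3P_4(P_5+P_6).
\end{equation}

\begin{corollary}\label{c:gamma}
Let $I$ be as in \eqref{eq:ideal}.
\begin{itemize}
\item[\rm(i)] We have $\sdepth(S/I)\geq2+\min_jc_j$.
\item[\rm(ii)] If $P_j=\mm_j^{k_j}$ with $k_j\geq110c_j$ for all $j$, then $\sdepth(I)=4$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $c=\min_jc_j$ and apply Proposition~\ref{p:lower} to \eqref{eq:partition}. The first row of intervals contributes at least $4c$, $3c+1$ and $3c+1$. The second contributes at least $2c+2$, $c+2$ and $c+2$. Each remaining interval contributes at least $c+3$. This proves~(i).

Every nonface of $\Gamma$ has at least four elements, so the partition of $\Gamma^c$ into singletons gives $\sdepth(I)\geq4$. Proposition~\ref{p:upper}, with $s=4$ and $\nu=5$, gives the reverse inequality.
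\end{proof}

\begin{example}\label{ex:14}
Take $14$ variables in blocks of sizes $(2,2,2,2,3,3)$, and let $P_j=\mm_j^{330}$ in \eqref{eq:ideal}. Every interval in \eqref{eq:partition} contributes at least $5$ in Proposition~\ref{p:lower}. Therefore
\[\sdepth(I)=4<5\leq\sdepth(S/I),\]
and Herzog's inequality \eqref{eq:herzog} fails.
\end{example}

\begin{theorem}\label{t:main}
For all integers $s\geq4$ and $t\geq0$, there is a monomial ideal $I$, generated in a single degree, with $\sdepth(I)=s$ and $\sdepth(S/I)=t$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:easy} we may assume $t\geq s$. By Theorem~\ref{t:known}(i), it is then enough to realize $(4,t-s+4)$, so we may assume $s=4$ and $t\geq4$.

Put $k_1=\cdots=k_4=110t$ and $k_5=k_6=220t$. For $\mathbf c=(c_1,\ldots,c_6)\in[t]^6$, let $I_{\mathbf c}\subset S_{\mathbf c}$ be the ideal \eqref{eq:ideal} with $P_j=\mm_j^{k_j}$. It is generated in degree $660t$, and $\sdepth(I_{\mathbf c})=4$ by Corollary~\ref{c:gamma}(ii). Write $f(\mathbf c)=\sdepth(S_{\mathbf c}/I_{\mathbf c})$.

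When $\mathbf c=(1,\ldots,1)$, the free variables of a Stanley space disjoint from $I_{\mathbf c}$ index a face of $\Gamma$. Hence $f(1,\ldots,1)\leq4\leq t$. On the other hand, $f(t,\ldots,t)\geq t+2$ by Corollary~\ref{c:gamma}(i).

Suppose that $\mathbf c'$ arises from $\mathbf c$ by adding a variable $x$ to one block. The monomials outside $I_{\mathbf c}$ are exactly the monomials outside $I_{\mathbf c'}$ that are not divisible by $x$. Given a Stanley decomposition of $S_{\mathbf c'}/I_{\mathbf c'}$, discard the spaces whose base is divisible by $x$, and remove $x$ from the free variables of the others. The result is a Stanley decomposition of $S_{\mathbf c}/I_{\mathbf c}$. Thus $f(\mathbf c')\leq f(\mathbf c)+1$.

If we pass from $(1,\ldots,1)$ to $(t,\ldots,t)$ by adding one variable at a time, then $f$ must therefore take the value $t$.
\end{proof}

\begin{remark}\label{r:acyclic}
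None of the perfect matchings of $G_6[\Gamma]$ is acyclic in the sense of discrete Morse theory. Let $\N$ be the crowded family of four-element sets. The relative cochains of $(2^{[6]},\Gamma)$ supported on $\N$ have coboundaries supported on the smaller set $\nabla\N$, so one of them is a nonzero cocycle. Every relative coboundary vanishes on the minimal nonfaces, and hence $\widetilde H^2(\Gamma;\KK)\neq0$. A perfect acyclic matching would force all reduced cohomology to vanish.

For $I$ as in Corollary~\ref{c:gamma}(ii), the Stanley--Reisner complex of $\sqrt I$ retracts onto a copy of $\Gamma$. Hochster's formula for local cohomology gives $\depth(S/\sqrt I)\leq3$. Since $\depth(S/I)\leq\depth(S/\sqrt I)$ for monomial ideals~\cite{HTT}, we get $\depth(S/I)\leq3$ and $\depth(I)\leq4$. So in these examples both $I$ and $S/I$ satisfy Stanley's inequality $\sdepth\geq\depth$.
\end{remark}

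\section{Square-free monomial ideals}\label{s:squarefree}

We now take each $P_j$ to be a square-free Veronese ideal. The numbers of square-free monomials in consecutive degrees are far from equal, so the proof of Proposition~\ref{p:upper} no longer applies. Instead we compare three consecutive degrees and use the crowded family $\{12345,12346\}$.

\begin{theorem}\label{t:squarefree}
Let $k\geq2$ and $c_1=\cdots=c_6=k^2$, so that $n=6k^2$. Let $P_j$ be generated by the square-free monomials of degree $k$ in $X_j$. Then the ideal \eqref{eq:ideal} is square-free, and
\[\sdepth(I)<50k<21\sqrt n\qand\sdepth(S/I)\geq k^2+2>n/6.\]
\end{theorem}

\begin{proof}
The bound for $S/I$ is Corollary~\ref{c:gamma}(i). Suppose that $I$ has a Stanley decomposition in which every space has dimension at least $50k$. Identify square-free monomials with sets of variables. If a space $v\Mon(Z)$ contains square-free monomials, then they form the interval $[v,w]$ with $w=v\cup Z$, and $|w|\geq50k$.

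Consider the sets with exactly $k$ elements in each of $X_1,\ldots,X_5$. Let $L^-$, $L$ and $L^+$ consist of those with $k-2$, $k-1$ and $k$ elements in $X_6$, respectively. All of them lie in $I$, and $L\subseteq E_{12345}$. Moreover,
\begin{equation}\label{eq:levels}
|L^-|=\frac{k-1}{k^2-k+2}|L|\leq\frac{|L|}{k}\qand|L^+|=\frac{k^2-k+1}{k}|L|\leq k|L|.
\end{equation}
We claim that more than half of the elements of $L^+$ lie in spaces that meet $L$.

For $u\in L$ lying in the interval $[v,w]$, put
\[y(u)=|(w\setminus u)\setminus X_6|,\quad z(u)=|(w\setminus u)\cap X_6|,\quad b(u)=|(u\setminus v)\cap X_6|.\]
Since $|u|=6k-1$, we have $y(u)+z(u)>44k$. By Lemma~\ref{l:rigid}(ii), the sets $u\cup\{x\}$ with $u\in L$ and $x\in(w\setminus u)\setminus X_6$ are all distinct. Hence
\[\sum_{u\in L}y(u)\leq5\,\frac{k^2-k}{k+1}|L|\leq5k|L|.\]
It follows that $L'=\{u\in L\colon y(u)\leq22k\}$ has at least $\frac{17}{22}|L|$ elements, and $z(u)>22k$ for $u\in L'$.

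Let $[v,w]$ be an interval that meets $L$. By Lemma~\ref{l:rigid}(i), $v$ already has $k$ elements in each of $X_1,\ldots,X_5$. The numbers $b=b(u)$ and $z=z(u)$ are the same for all $u\in L\cap[v,w]$, and $b+z=|(w\setminus v)\cap X_6|$. So the interval contains
\[\binom{b+z}{b-1},\qquad\binom{b+z}{b},\qquad\binom{b+z}{b+1}\]
elements of $L^-$, $L$ and $L^+$, respectively. Let $A$ be the number of elements of $L^+$ in spaces that meet $L$. Summing over the intervals and using \eqref{eq:levels}, we obtain
\[\sum_{u\in L}\frac{b(u)}{z(u)+1}\leq|L^-|\leq\frac{|L|}{k}\qand A=\sum_{u\in L}\frac{z(u)}{b(u)+1}.\]
For $u\in L'$ we have
\[\frac{b(u)+1}{z(u)}\leq\frac{23}{22}\cdot\frac{b(u)}{z(u)+1}+\frac1{22k},\]
so the sum of the left side over $L'$ is at most $\frac{24}{22}\cdot\frac{|L|}{k}$. The Cauchy--Schwarz inequality and \eqref{eq:levels} now give
\[A\geq|L'|^2\Bigl(\sum_{u\in L'}\frac{b(u)+1}{z(u)}\Bigr)^{-1}\geq\frac{289}{528}\,k|L|>\frac{|L^+|}{2},\]
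as claimed.

By Lemma~\ref{l:rigid}(i), more than half of $L^+$ therefore lies in spaces whose base has type $12345$. Exchanging the roles of $X_5$ and $X_6$ does not change $L^+$, and the same argument shows that more than half of $L^+$ lies in spaces whose base has type $12346$. This is impossible, because the spaces are disjoint.
\end{proof}

\section{Products of ideals}\label{s:products}

A second way to obtain large Stanley spaces in a quotient is to distribute finitely many monomials among several blocks. It applies to products of ideals in disjoint sets of variables.

\begin{proposition}\label{p:product}
Let the variables of $S$ be partitioned into blocks $X_0,X_1,\ldots,X_m$, where $|X_0|>d\geq1$ and $|X_j|\geq d$ for all $j$. Let $P_j$ be a nonzero proper monomial ideal of $\KK[X_j]$ for $0\leq j\leq m$, and put $I=P_0P_1\cdots P_mS$. Suppose that $\Mon(X_0)\setminus P_0$ is the disjoint union of finite sets $\Sigma_1,\ldots,\Sigma_m$ with
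\[\sdepth(\Mon(X_0)\setminus\Sigma_i)\geq d\quad\mbox{for all }i.\]
Then $\sdepth(S/I)\geq d+m-1$.
\end{proposition}

\begin{proof}
For a monomial $u=u_0u_1\cdots u_m$, let $O(u)=\{j\in[m]\colon u_j\notin P_j\}$. Then $u\notin I$ if and only if $O(u)\neq\varnothing$ or $u_0\notin P_0$. So the monomials outside $I$ are partitioned by the sets
\begin{align*}
A_i&=\{u\colon u_0\in\Sigma_i,\ O(u)\subseteq\{i\}\},\\
B_i&=\{u\colon u_0\notin\Sigma_i,\ O(u)=\{i\}\},\\
C_{ij}&=\{u\colon i\mbox{ and }j\mbox{ are the two smallest elements of }O(u)\},
\end{align*}
where $i,j\in[m]$, with $i<j$ in the last line. Each of these sets is a product over the blocks. By Lemma~\ref{l:socle}, their Stanley depths are at least $|X_i|+m-1$, $d+m-1$ and $|X_0|+m-2$, respectively.
\end{proof}

\begin{theorem}\label{t:primes}
For every $d\geq1$ there is a product $I$ of monomial prime ideals with $\sdepth(S/I)-\sdepth(I)\geq d-2$.
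\end{theorem}

\begin{proof}
Let $|X_0|=2d$, and let $v_1,\ldots,v_m$ be the monomials of degree less than $2d$ in $X_0$. Take blocks $X_1,\ldots,X_m$ of size $d$, and put
\[I=\mm_0^{2d}\,\mm_1^k\cdots\mm_m^k.\]

The set $\Mon(X_0)\setminus\{v_i\}$ consists of the monomials in $v_i\mm_0$ and the monomials not divisible by $v_i$. The first part has Stanley depth $d$ by Theorem~\ref{t:known}(ii). If $v_i=y_1\cdots y_e$ as a product of variables, then the second part is the disjoint union of the spaces
\[y_1\cdots y_{l-1}\Mon(X_0\setminus\{y_l\}),\qquad l\in[e],\]
which have dimension $2d-1\geq d$. Proposition~\ref{p:product}, with $\Sigma_i=\{v_i\}$, gives $\sdepth(S/I)\geq d+m-1$.

Let $q$ be the number of minimal generators of $I$. In a Stanley decomposition of $I$ they are the bases of $q$ different spaces, so the products of the generators with their free variables are all distinct. The number of monomials that are a product of a generator and a variable is
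\[q\Bigl(\frac{4d}{2d+1}+m\,\frac{k+d}{k+1}\Bigr).\]
For large $k$ this is less than $q(m+2)$, and then $\sdepth(I)\leq m+1$.
\end{proof}

The same proposition shows that \eqref{eq:rauf} already fails when $\sdepth(S/I)=3$.

\begin{proposition}\label{p:seven}
In $S=\KK[a,b,c,y_1,y_2,z_1,z_2]$, the ideal
\[I=(a,b^2,bc,c^2)\,(y_1,y_2)^{14}\,(z_1,z_2)^{14}\]
satisfies $\sdepth(I)=\sdepth(S/I)=3$.
\end{proposition}

\begin{proof}
Write $P_0=(a,b^2,bc,c^2)\subset\KK[a,b,c]$, and let $G$ be the set of the $225$ minimal generators of $(y_1,y_2)^{14}(z_1,z_2)^{14}$. Since $I$ is a product of three ideals in disjoint sets of variables, $\sdepth(I)\geq3$.

Split the monomials outside $P_0$ into $\Sigma_1=\{1,b\}$ and $\Sigma_2=\{c\}$. The complement of $\Sigma_1$ consists of the monomials of $(a,b^2,c)$. The complement of $\Sigma_2$ is the disjoint union of $\Mon(a,b)$ and the monomials of $c\,(a,b,c)$. Both have Stanley depth at least $2$, by Example~\ref{ex:small} and Theorem~\ref{t:known}(ii). Proposition~\ref{p:product}, with $d=m=2$, gives $\sdepth(S/I)\geq3$.

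Suppose that $I$ has a Stanley decomposition into spaces of dimension at least $4$. Let $W$ be the set of the seven monomials of $P_0$ of degree at most $2$. For a monomial $w\in P_0$ and $g\in G$, the base of the space containing $wg$ has the form $w'g$ with $w'\in P_0$. So for fixed $w$, different $g$ give different spaces.

If the $z$-part of $g$ is also fixed, then at most one of these spaces has both $y_1$ and $y_2$ free, since two such spaces would meet. The same holds with $y$ and $z$ exchanged. As $7\cdot2\cdot15<225$, there is a $g\in G$ such that, for all $w\in W$, the space containing $wg$ has at most one free $y_i$ and at most one free $z_i$. Each of these spaces then has at least two free variables among $a,b,c$. Intersecting the decomposition with $g\Mon(a,b,c)$ and dividing by $g$ gives a Stanley decomposition of $P_0$ that contradicts Example~\ref{ex:small}. Hence $\sdepth(I)=3$.

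Finally, suppose that $S/I$ has a Stanley decomposition into spaces of dimension at least $4$. Let $\sigma\in\{1,b,c\}$. A space containing $\sigma g$ with $g\in G$ has none of $a,b,c$ free, so its free variables are $y_1,y_2,z_1,z_2$. For fixed $\sigma$, any two such spaces meet. Hence a single space contains all of $\sigma G$, and its base is $\sigma$. Every other space therefore has its base in $P_0S$, and those that meet $\Mon(a,b,c)$ cut out a Stanley decomposition of $P_0$. By Example~\ref{ex:small}, one of them has at most one free variable among $a,b,c$. It is disjoint from $I$, so it cannot have both a free $y_i$ and a free $z_j$. Its dimension is at most $3$, a contradiction.
\end{proof}

Lemma~\ref{l:easy}, Theorem~\ref{t:main} and Proposition~\ref{p:seven} answer Question~\ref{q:main} except for two families of pairs.

\begin{corollary}\label{c:pairs}
Let $s\geq1$ and $t\geq0$. The pair $(s,t)$ is realizable if $s\geq4$, if $s>t$, or if $s=t=3$. It is not realizable if $s=1\leq t$. In particular, \eqref{eq:rauf} holds whenever $\sdepth(S/I)\leq1$, and it has a counterexample with $\sdepth(S/I)=t$ for every $t\geq3$.
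\end{corollary}

We do not know whether the pairs $(2,t)$ with $t\geq2$, or the pairs $(3,t)$ with $t\geq4$, are realizable.

\begin{thebibliography}{99}

\bibitem{BCC} S. B\u{a}l\u{a}nescu, M. Cimpoea\c{s} and M. Cipu, \emph{On the Hilbert depth of the quotient ring of the edge ideal of a star graph}, arXiv:2501.16742.

\bibitem{BH} S. Bayati and J. Herzog, \emph{Expansions of monomial ideals and multigraded modules}, Rocky Mountain J. Math. 44 (2014); arXiv:1205.3599.

\bibitem{BHKTY} C. Bir\'o, D. M. Howard, M. T. Keller, W. T. Trotter and S. J. Young, \emph{Interval partitions and Stanley depth}, J. Combin. Theory Ser. A 117 (2010), 475--482.

\bibitem{BKU} W. Bruns, C. Krattenthaler and J. Uliczka, \emph{Stanley decompositions and Hilbert depth in the Koszul complex}, J. Commut. Algebra 2 (2010), 327--357.

\bibitem{C1} M. Cimpoea\c{s}, \emph{Some remarks on the Stanley depth for multigraded modules}, Le Matematiche 63 (2008), 165--171.

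\bibitem{C2} M. Cimpoea\c{s}, \emph{On the Stanley depth of powers of some classes of monomial ideals}, arXiv:1512.08195.

\bibitem{DGKM} A. M. Duval, B. Goeckner, C. J. Klivans and J. L. Martin, \emph{A non-partitionable Cohen--Macaulay simplicial complex}, Adv. Math. 299 (2016), 381--395.

\bibitem{FFGY} S. Faridi, M. Farrokhi D. G., R. Ghorbani and A. A. Yazdan Pour, \emph{Cellular resolutions of monomial ideals and their Artinian reductions}, J. Pure Appl. Algebra 228 (2024).

\bibitem{FH} G. Fl{\o}ystad and J. Herzog, \emph{Gr\"obner bases of syzygies and Stanley depth}, J. Algebra 328 (2011), 178--189.

\bibitem{H} J. Herzog, \emph{A survey on Stanley depth}, in: Monomial Ideals, Computations and Applications, Lecture Notes in Math. 2083, Springer, 2013, 3--45.

\bibitem{HMY} J. Herzog, R. Moghimipor and S. Yassemi, \emph{Generalized mixed product ideals}, Arch. Math. 103 (2014), 39--51.

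\bibitem{HTT} J. Herzog, Y. Takayama and N. Terai, \emph{On the radical of a monomial ideal}, Arch. Math. 85 (2005), 397--408.

\bibitem{HVZ} J. Herzog, M. Vladoiu and X. Zheng, \emph{How to compute the Stanley depth of a monomial ideal}, J. Algebra 322 (2009), 3151--3169.

\bibitem{KY} M. T. Keller and S. J. Young, \emph{Combinatorial reductions for the Stanley depth of $I$ and $S/I$}, Electron. J. Combin. 24 (2017); arXiv:1702.00781.

\bibitem{Mo} M. Monet, \emph{Solving a special case of the intensional vs extensional conjecture in probabilistic databases}, Proceedings of PODS 2020, ACM, 2020.

\bibitem{R} A. Rauf, \emph{Depth and Stanley depth of multigraded modules}, Comm. Algebra 38 (2010), 773--784.

\bibitem{St} R. P. Stanley, \emph{Linear Diophantine equations and local cohomology}, Invent. Math. 68 (1982), 175--193.

\end{thebibliography}
\end{document}
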